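\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Integer scalars and equations in polycyclic and metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that systems of equations are undecidable in the polycyclic group $\Z^n\rtimes_A\Z$ whenever the matrix $A$ is not diagonalizable. This includes groups all of whose nilpotent subgroups are abelian. We also prove undecidability for every finitely generated metabelian group of Krull dimension at least two, for example for $(\Z/2\Z)\wr\Z^2$. For diagonalizable $A$, and so for lattices in Sol, we obtain only a dichotomy: either equations are undecidable, or the prime divisors of infinitely many terms of an explicit sequence all satisfy a strong congruence.
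\end{abstract}

\begin{keyword}
Diophantine problem \sep Polycyclic group \sep Metabelian group \sep Ring of scalars \sep Krull dimension
\MSC 20F70 \sep 20F16 \sep 11U05
\end{keyword}
\end{frontmatter}

\section{Introduction}

The \emph{Diophantine problem} $\D(G)$ of a finitely generated group $G$ is to decide whether a finite system of equations with coefficients in $G$ has a solution in $G$. It is decidable for virtually abelian groups. We are concerned with the following questions.

\begin{prob}\label{pr1}
Which polycyclic groups have a decidable Diophantine problem?
\end{prob}
\begin{prob}\label{pr2}
Which finitely generated metabelian groups have a decidable Diophantine problem?
\end{prob}

For the full first-order theory the answer is given by a theorem of Noskov~\cite{Noskov}: among finitely generated solvable groups, only the virtually abelian ones are decidable. Much less is known about equations. Roman'kov~\cite{Rom} proved undecidability for free metabelian groups, and Duchin, Liang and Shapiro~\cite{DLS} for all non-abelian free nilpotent groups.

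The closest earlier work on Problem~\ref{pr1} is that of Garreta, Miasnikov and Ovchinnikov~\cite{GMO}. Suppose that a polycyclic group has a nilpotent subgroup which is not virtually abelian. They use the ring of scalars of a commutator map to interpret a ring of algebraic integers in the group by equations. Hilbert's tenth problem for these rings is now known to be undecidable~\cite{ABHS,KP}. The polycyclic groups that escape this argument are virtually metabelian. They are singled out in~\cite{GMO} as a class for further study, with $\OO\rtimes\OO^\times$, for $\OO$ the ring of integers of a real quadratic field, as a test case. Gray and Levine~\cite{GL} likewise leave open the case of Sol manifold groups.

For Problem~\ref{pr2}, decidability was claimed in~\cite{KLM} for a family of groups that includes $\Z\wr\Z$, but $\D(\Z\wr\Z)$ is in fact undecidable. See Dong~\cite{Dong}, and the account in~\cite{CM} of work of Myasnikov--Romanovskii and Kharlampovich--Miasnikov. Catli and Myasnikov~\cite{CM} treat $B\wr H$ for all infinite finitely generated abelian groups $B$ and $H$. The general criterion for metabelian groups in~\cite{GMO,CM} requires a nilpotent quotient which is not virtually abelian.

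Our arguments need no such nilpotent subgroup or quotient. We take the scalars from the action of the group on an abelian normal subgroup. In the polycyclic case the main step is to recognize the rational integers among these scalars, modulo an ideal that varies with the unknowns.

We settle Problem~\ref{pr1} for $\Z^n\rtimes_A\Z$ with $A$ not diagonalizable, and Problem~\ref{pr2} in Krull dimension at least two. We do not solve either problem in full. In particular our undecidability result for Sol lattices is conditional, and we prove nothing about the lamplighter group $(\Z/2\Z)\wr\Z$. The precise statements are in Section~\ref{results}.

\section{Preliminaries and the main results}

\subsection{Modules as two-sorted structures}\label{twosorted}

A relation in a structure is \emph{Diophantine} if it is defined by an existentially quantified finite conjunction of equations with constants. Let $M$ be a Diophantine abelian normal subgroup of a finitely generated group $G$, with $Q=G/M$ abelian. Conjugation makes $M$ a $\Z Q$-module. We write $M$ additively and regard $\langle M,Q\rangle$ as a structure with two sorts, two group operations and the action. Representing elements of $Q$ by preimages turns any system of equations over $\langle M,Q\rangle$ into one over $G$. So it suffices to prove undecidability for $\langle M,Q\rangle$. We use this in two situations.

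\begin{enumerate}
\item[(a)] $G=G_A=\Z^n\rtimes_A\Z$, where $A\in GL_n(\Z)$ has infinite order, and $M=\Z^n$. Here $M$ is the centralizer of its own basis, so it is Diophantine.
\item[(b)] $G=\langle g_1,\ldots,g_r\rangle$ is metabelian and $M=G'$. Modulo $[G',G]$, every element of $G'$ has the form $\prod_i[y_i,g_i]$. Since $G'$ is abelian, every element of $[G',G]$ has the form $\prod_i[z_i,g_i]$. Hence $G'$ is the set of all products $\prod_i[y_i,g_i]\prod_i[z_i,g_i]$ with $y_i,z_i\in G$.
\end{enumerate}

In both cases $M$ is a finitely generated $\Z Q$-module. In (b) we say that $G$ has \emph{Krull dimension at least two} if the ring $\Z Q/\mathrm{Ann}(M)$ does.

\subsection{Facts from number theory and geometry}

\begin{fact}[Schinzel~\cite{Schinzel}]\label{schinzel}
Let $\lambda$ be a unit of the ring of integers $\OO$ of a number field, and not a root of unity. For every sufficiently large $k$ there is a prime ideal $\p$ of $\OO$ modulo which $\lambda$ has order exactly $k$.
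\end{fact}

We call such a $\p$ \emph{primitive for $k$}. Its norm satisfies $N\p>k$.

\begin{fact}[Maurin~\cite{Maurin}]\label{maurin}
Let $C\subset\mathbb{G}_m^r$ be an irreducible curve over $\overline{\Q}$ that lies in no proper algebraic subgroup. Only finitely many points of $C$ lie in algebraic subgroups of codimension at least two.
\end{fact}

\begin{fact}[Resolution of surfaces~\cite{Lipman,Stacks}]\label{resolution}
Let $F$ be a finitely generated field of transcendence degree two over $\F_p$, and let $f_1,\ldots,f_r\in F^\times$. There is a regular proper surface over $\F_p$ with function field $F$ on which the divisors of all the $f_i$ are supported in one divisor with strict normal crossings.
\end{fact}

We shall often use the congruence
\begin{equation}\label{geom}
\frac{X^r-1}{X-1}\equiv r \pmod{X-1}\qquad(r\in\Z)
\end{equation}
in $\Z[X^{\pm1}]$. It is a standard device in work on Hilbert's tenth problem (compare~\cite{Denef}). Congruences modulo powers of $X-1$ are also the basis of Dong's proof~\cite{Dong}.

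\subsection{Statement of the results and outline of the method}\label{results}

\begin{thm}\label{jordan}
If $A\in GL_n(\Z)$ is not diagonalizable over $\mathbb{C}$, then the graph of multiplication on $G_A/\Z^n=\Z$ is Diophantine. In particular $\D(G_A)$ is undecidable.
\end{thm}

\begin{cor}\label{polycor}
Let $G$ be a virtually polycyclic group whose quotient by its Fitting subgroup is virtually infinite cyclic. If $\D(G)$ is decidable, then $G$ has a subgroup of finite index isomorphic to $G_A$ with $A$ diagonalizable.
\end{cor}

Here is the idea of the proof. On a Jordan block of size two, $A^k$ acts as the dual number $\lambda^k(1+k\eps)$. The exponent $k$ is present in this scalar, but the group gives no way to divide by $\lambda^k$. By~\eqref{geom}, however, we can produce scalars that are guaranteed to be congruent to rational integers modulo $\lambda^u-1$. We use them as coordinates for $\lambda^k$, and so recover $k$ as a scalar modulo $\lambda^u-1$. This expresses $ab\equiv c$ modulo $\lambda^u-1$. We then force $u$ to be so large that the congruence is an equality. This last step is familiar from Diophantine definitions in rings of integers~\cite{DL}.

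For diagonalizable $A$ the same plan leads to an arithmetical condition.

\begin{thm}\label{dichotomy}
Let $\lambda$ be an eigenvalue of $A\in GL_n(\Z)$ that is not a root of unity, and let $\OO$ be the ring of integers of $\Q(\lambda)$. Let $q$ be a prime not dividing the norm of $\lambda-1$, and let $E>1$ be a power of $q$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $\D(G_A)$ is undecidable.
\item[(b)] For infinitely many primes $\ell$, every prime ideal of $\OO$ that divides $\lambda^{E\ell}-1$ but not $\lambda^E-1$ has norm congruent to $1$ modulo $E$.
\end{enumerate}
\end{thm}

We expect (b) to fail when $E$ is large, but we cannot prove this. Our result on Problem~\ref{pr2} is unconditional.

\begin{thm}\label{krull}
Every finitely generated metabelian group of Krull dimension at least two has an undecidable Diophantine problem.
\end{thm}

\begin{cor}\label{krullcor}
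The Diophantine problem is undecidable in
\begin{enumerate}
\item[(a)] $B\wr\Z^n$, for $n\geq2$ and every non-trivial finitely generated abelian group $B$, finite or not;
\item[(b)] every finitely generated metabelian group of infinite torsion-free rank.
\end{enumerate}
\end{cor}

Section~\ref{scalars} contains the tools common to all the proofs. Theorems~\ref{jordan}, \ref{dichotomy} and~\ref{krull} are proved in Sections~\ref{jordansec}, \ref{diagsec} and~\ref{krullsec}. Section~\ref{example} works out an example.

\section{Systems of scalars}\label{scalars}

\subsection{Linear conditions}

Let $Q$ be a finitely generated abelian group and $M$ a $\Z Q$-module.

\begin{defn}
A system of scalars for $\langle M,Q\rangle$ consists of
\begin{enumerate}
\item a homomorphism $\psi:\Z Q\to R$ of commutative rings,
\item an element $s\in R$ with $sR\subseteq\psi(\Z Q)$,
\item a $\Z Q$-module homomorphism $\varphi:M\to S=R[1/s]$, and an element $e\in M$ with $\varphi(e)=1$.
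\end{enumerate}
\end{defn}

A \emph{linear condition} $L$ on a tuple $\bar\gamma\in Q^k$ is a finite system
$$\sum_j f_{ij}(\psi(\bar\gamma))\,x_j=g_i(\psi(\bar\gamma))$$
in unknowns $x_j$, where the $f_{ij}$ and $g_i$ are fixed Laurent polynomials over $R$. Divisibilities, and congruences that are linear in the unknowns, are linear conditions.

\begin{lem}\label{linear}
For each linear condition $L$ there is a Diophantine relation $L^*\subseteq Q^k$ in $\langle M,Q\rangle$ such that
$$L(\bar\gamma)\text{ is solvable in }R\ \Longrightarrow\ \bar\gamma\in L^*\ \Longrightarrow\ L(\bar\gamma)\text{ is solvable in }S.$$
\end{lem}

\begin{proof}
Lift $sf_{ij}$ and $s^2g_i$ to Laurent polynomials $F_{ij}$ and $G_i$ over $\Z Q$. The ideal $I=\ker\psi$ is finitely generated, so $IM$ is Diophantine. Let $L^*$ say that there are $m_j\in M$ with
$$\sum_jF_{ij}(\bar\gamma)m_j-G_i(\bar\gamma)e\in IM\quad\text{for all }i.$$
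If $(x_j)$ solves $L$ in $R$, choose $y_j\in\Z Q$ with $\psi(y_j)=sx_j$ and take $m_j=y_je$. Conversely, given the $m_j$, the elements $s^{-1}\varphi(m_j)$ solve $L$ in $S$.
\end{proof}

To \emph{impose} $L$ will mean to add $L^*$ to a system of equations. Thus we verify imposed conditions in $R$, and we draw their consequences in $S$.

\subsection{Scalars for the groups $G_A$}\label{cyclicscalars}

Let $M=\Z^n$ and $Q=\langle t\rangle$, where $t$ acts by a matrix $A$ of infinite order. We identify $t^k$ with its exponent $k\in\Z$. Let $\lambda$ be an eigenvalue of $A$, with minimal polynomial $h$ over $\Q$. Put $K=\Q(\lambda)$, and let $\omega_1,\ldots,\omega_\nu$ be a $\Z$-basis of its ring of integers $\OO$. Note that $\lambda\in\OO^\times$. We use one of two choices of $R$ and $\tau=\psi(t)$.
\begin{enumerate}
\item[(I)] $R=\OO$ and $\tau=\lambda$.
\item[(II)] $R=\OO[\eps]/(\eps^2)$ and $\tau=\lambda(1+\eps)$. This choice is made only if $h^2$ divides the minimal polynomial of $A$.
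\end{enumerate}

The minimal polynomial of $\tau$ is $h$ in case (I) and $h^2$ in case (II). Comparing dimensions gives $\Q[\tau]=R\otimes\Q$, so $\Z[\tau^{\pm1}]$ has finite index in $R$. By the structure theorem for $\Q[t]$-modules, $M\otimes\Q$ maps onto $R\otimes\Q$. The image of $M$ contains a non-zero integer. Dividing by it, we obtain $\varphi$ and $e$ with $\varphi(e)=1$. Finally choose a positive integer $s$ with $sR\subseteq\Z[\tau^{\pm1}]$ and $\varphi(M)\subseteq R[1/s]$. This is a system of scalars.

\subsection{Divisibility and size of exponents}

In this subsection $\lambda$ is not a root of unity. Then $\tau^d-1$ is not a zero divisor in $S$ when $d\neq0$. Fix $n_0>s^\nu$ such that Fact~\ref{schinzel} applies to every $k\geq n_0$. A prime ideal that is primitive for such a $k$ does not divide $s$.

\begin{lem}\label{div}
The relations $d\mid m$ and $d\neq0$ on exponents are Diophantine.
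\end{lem}

\begin{proof}
Impose that $\tau^{n_0d}-1$ divides $\tau^{n_0m}-1$. This holds in $R$ if $d\mid m$. Conversely it implies that $\lambda^{n_0d}-1$ divides $\lambda^{n_0m}-1$ in $\OO[1/s]$. If $d=0$ we get $m=0$. Otherwise reduction modulo a prime that is primitive for $n_0|d|$ gives $d\mid m$.

Next, $d\neq0$ if and only if there are $v,w$ with $d\mid v$ and $5w+2\mid v+1$. Indeed, for $d\neq0$ we can choose $5w+2$ prime to $d$ and apply the Chinese remainder theorem. For $d=0$ we would need $5w+2=\pm1$.
\end{proof}

Addition and divisibility alone have a decidable existential theory~\cite{Lip}. They do, however, allow us to bound an exponent from below. For integers $a,b,c$ put $H=\max(|a|,|b|,|c|)+2$, so that
\begin{equation}\label{small}
|ab-c|<H^2.
\end{equation}

\begin{lem}\label{big}
Let $r\geq3$ and $q\geq1$ be integers. There is a Diophantine relation $B_{r,q}(a,b,c,u)$ which implies $|u|\geq H^r$, and which holds, for any given $a,b,c$, for some $u>0$ prime to $q$.
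\end{lem}

\begin{proof}
For $k\in\{a,b,c\}$ put $y_k=q\,r!\,(2k+1)$. Require that $u\neq0$ and that $jy_k+1$ divides $u$ for these $k$ and for $1\leq j\leq r$. The absolute value of the product of all these divisors is a solution prime to $q$.

For fixed $k$ the numbers $jy_k+1$ are pairwise coprime, as in G\"odel's coding of sequences. Each has absolute value at least $6|2k+1|-1\geq|k|+2$. Hence every solution satisfies $|u|\geq(|k|+2)^r$.
\end{proof}

\section{Polycyclic groups with a Jordan block}\label{jordansec}

\noindent\emph{Proof of Theorem~\ref{jordan}.}
Let $\lambda$ be a multiple root of the minimal polynomial of $A$, and use the scalars (II). Then
\begin{equation}\label{power}
\tau^k=\lambda^k(1+k\eps)\qquad(k\in\Z).
\end{equation}
We show that the relation $ab=c$ on exponents is Diophantine. Undecidability then follows from the negative solution of Hilbert's tenth problem~\cite{Mat}.

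Suppose first that $\lambda^N=1$ for some $N\geq1$, so that $\tau^{Nk}-1=Nk\eps$. Impose the system
$$(\tau^N-1)x=\tau^{Nb}-1,\qquad(\tau^{Na}-1)x=\tau^{Nc}-1.$$
If $ab=c$, then $x=b$ is a solution. Conversely the first equation gives $x\equiv b$ modulo $\eps$, and the second then gives $ab=c$.

Now suppose that $\lambda$ is not a root of unity. Fix $r\geq\max(3,2\nu)$ with $2^r\geq n_0$, and write $(k_1,k_2,k_3)=(a,b,c)$. Introduce exponents $u$, $d$ and $m_{ji}$, for $1\leq j\leq3$ and $0\leq i\leq\nu$, subject to
\begin{equation}\label{J0}
B_{r,1}(a,b,c,u),\qquad d\neq0,\qquad d\mid m_{ji}.
\end{equation}
Impose the following single linear condition, with unknowns $x_{ji}$:
\begin{align}
\tau^d-1&\equiv0\pmod{(\tau^u-1)^2},\label{J1}\\
(\tau^d-1)x_{ji}&=\tau^{m_{ji}}-1,\label{J2}\\
\tau^{k_j}(1-\eps x_{j0})&\equiv\sum_{i=1}^{\nu}\omega_ix_{ji}\pmod{\tau^d-1},\label{J3}\\
(\tau^{m_{10}}-1)x_{20}&\equiv\tau^{m_{30}}-1\pmod{(\tau^d-1)^2}.\label{J4}
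\end{align}
Put $r_{ji}=m_{ji}/d\in\Z$. Equation~\eqref{J2} has a unique solution in $S$. By~\eqref{geom} this solution lies in $R$ and satisfies
\begin{equation}\label{integers}
x_{ji}\equiv r_{ji}\pmod{\tau^d-1}.
\end{equation}
After cancelling $\tau^d-1$, congruence~\eqref{J4} becomes
\begin{equation}\label{J5}
r_{10}r_{20}\equiv r_{30}\pmod{\tau^d-1}.
\end{equation}
We claim that the auxiliary exponents exist if and only if $ab=c$.

Assume $ab=c$. Choose $u>0$ by Lemma~\ref{big}. The ring $R/(\tau^u-1)^2R$ is finite and $\tau$ is a unit, so~\eqref{J1} holds for some $d>0$. Put $r_{j0}=k_j$, define integers $r_{j1},\ldots,r_{j\nu}$ by $\lambda^{k_j}=\sum_i\omega_ir_{ji}$, and let $m_{ji}=dr_{ji}$. Then~\eqref{J3} holds in $R$ by~\eqref{power} and~\eqref{integers}, and~\eqref{J5} is an equality.

Conversely, assume~\eqref{J0} and that \eqref{J1}--\eqref{J4} are solvable in $S$. Put $\Delta=\lambda^u-1\in\OO$. Then
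$$(\tau^u-1)^2=\Delta\,(\Delta+2u\lambda^u\eps).$$
So $\tau^d-1\in\Delta S$ by~\eqref{J1}, and the congruences \eqref{J3}, \eqref{integers} and~\eqref{J5} hold modulo
$$\Delta S=\Delta\OO[1/s]\oplus\Delta\OO[1/s]\,\eps.$$
In particular
$$\lambda^{k_j}\bigl(1+(k_j-r_{j0})\eps\bigr)\equiv\sum_{i=1}^\nu\omega_ir_{ji}\pmod{\Delta S}.$$
The right-hand side has no $\eps$-component. Therefore $k_j-r_{j0}\in\Delta\OO[1/s]$ for each $j$. With~\eqref{J5} this gives $ab-c\in\Delta\OO[1/s]$.

Since $|u|\geq2^r\geq n_0$, there is a prime $\p$ that is primitive for $|u|$. It divides $\Delta$ and not $s$. So the rational prime $\ell$ below $\p$ divides $ab-c$. But
$$\ell^\nu\geq N\p>|u|\geq H^{2\nu},$$
so $\ell>H^2$. By~\eqref{small}, $ab=c$.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{polycor}.}
By~\cite{GMO}, if all abelian subgroups of a group are finitely generated and some nilpotent subgroup is not virtually abelian, then the Diophantine problem of some ring of algebraic integers reduces to that of the group. The former is undecidable by~\cite{ABHS,KP}. Hence the Fitting subgroup of $G$ is virtually abelian, and $G$ has a subgroup $G_1\cong\Z^n\rtimes\Z$ of finite index.

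For a suitable $m\geq1$, the subgroup $G^m$ generated by all $m$-th powers lies in $G_1$. It has finite index, so $G^m\cong G_A$ for some $A$. Every word has finite width in a virtually polycyclic group~\cite[Chapter~2]{Segal}, so $G^m$ is Diophantine in $G$. Thus $\D(G_A)$ is decidable, and $A$ is diagonalizable by Theorem~\ref{jordan}.\qed

\section{The diagonalizable case}\label{diagsec}

Without a Jordan block, \eqref{geom} still lets us multiply exponents modulo a prime $\ell$, provided that they are multiples of the order of $\lambda$ modulo a prime above $\ell$. So we must replace a given exponent by such a multiple without changing it modulo $\ell$. The failure of (b) in Theorem~\ref{dichotomy} makes this possible.

\medskip
\noindent\emph{Proof of Theorem~\ref{dichotomy}.}
Use the scalars (I), and suppose that (b) fails. Then there is $L\geq(sq)^\nu$ with the following property. For every prime $\ell>L$ there is a prime ideal $\rr_\ell$, with $N\rr_\ell\not\equiv1\pmod E$, modulo which the order of $\lambda$ divides $E\ell$ and is divisible by $\ell$. Since $N\rr_\ell>\ell$, this ideal does not divide $sq$. Consequently the cyclotomic polynomial $\Phi_E(X)=\sum_jc_jX^j$ has no root modulo $\rr_\ell$.

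Fix a power $P$ of $q$ with $P\geq\max(E,q^{\nu^2})$. Fix $r\geq\max(3,2\nu)$ with $2^r>1+\max(n_0,P,L^\nu)$. Write $(k_0,k_1,k_2,k_3)=(1,a,b,c)$. Introduce exponents $u,U,N,N'$, $l_0,\ldots,l_3$ and $m_1,\ldots,m_\nu$ subject to
\begin{equation}\label{D0}
\begin{gathered}
B_{r,q}(a,b,c,u),\quad u\mid U-1,\quad P\mid U,\quad U\mid N,\\
U\mid l_j,\quad N'\mid l_j-Pk_j\quad(0\leq j\leq3).
\end{gathered}
\end{equation}
Impose the linear conditions
\begin{gather}
(\lambda^P-1)^2(\lambda^N-1)\equiv0\pmod{(\lambda^U-1)^2},\label{D1}\\
(\lambda^{l_1}-1)(\lambda^{l_2}-1)\equiv(\lambda^{l_0}-1)(\lambda^{l_3}-1)\pmod{(\lambda^U-1)^3}.\label{D2}
\end{gather}
Finally require $N\neq0$, and impose the following system in unknowns $w_j$, $0\leq j\leq\deg\Phi_E$:
\begin{equation}\label{D3}
\begin{gathered}
w_0=1,\qquad(\lambda^N-1)w_{j+1}=\sum_i\omega_i(\lambda^{m_i}-1)w_j\quad(j<\deg\Phi_E),\\
(\lambda^{N'}-1)\sum_jc_jw_j\equiv0\pmod{\lambda^N-1}.
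\end{gathered}
\end{equation}
Its first line says that $w_j=z^j$, where $z=\sum_i\omega_i(\lambda^{m_i}-1)/(\lambda^N-1)$. We claim that these conditions together define $ab=c$.

\emph{Suppose that they hold.} As $P\mid U$, we have $U\neq1$, so $|U|\geq|u|-1>\max(n_0,P)$. Let $\p$ be primitive for $|U|$, and let $\ell$ be the rational prime below it. Then $\ell^\nu\geq N\p\geq|u|\geq H^r$. Hence $\ell\geq H^2$ and $\ell>L$.

Since $\p$ does not divide $\lambda^P-1$, it follows from~\eqref{D1} that $\p$ divides $(\lambda^N-1)/(\lambda^U-1)$. By~\eqref{geom}, $\ell\mid N/U$. Thus $E\ell\mid N$, and $\rr_\ell$ divides $\lambda^N-1$. Now reduce~\eqref{D3} modulo $\rr_\ell$. We have $z\in S$, and $\Phi_E(z)$ is non-zero modulo $\rr_\ell$. So $\rr_\ell$ divides $\lambda^{N'}-1$, which gives $\ell\mid N'$. Therefore $l_j\equiv Pk_j\pmod\ell$ for all $j$.

Dividing~\eqref{D2} by $(\lambda^U-1)^2$ and using~\eqref{geom}, we see that $\ell$ divides $l_1l_2-l_0l_3$. Hence it divides $P^2(ab-c)$. Since $\ell\neq q$ and $\ell\geq H^2$, inequality~\eqref{small} gives $ab=c$.

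\emph{Suppose that $ab=c$.} Choose $u>0$ prime to $q$ by Lemma~\ref{big}, and a power $U\geq P$ of $q$ with $U\equiv1\pmod u$. Call a positive integer $V$ \emph{admissible} if all its prime factors exceed $q^\nu$, and put
$$J_V=\frac{\lambda^{UV}-1}{\lambda^{PV}-1}\in\OO.$$
We show that, if $V$ is admissible and $\p$ divides $J_V$, then the order of $\lambda$ modulo $\p$ is a multiple of $P$.

Suppose that $\p\mid q$. Then this order is greater than $1$, by the choice of $q$. It is also prime to $q$ and less than $q^\nu$, so it cannot divide $UV$. This contradiction shows that $\p\nmid q$. Since $J_V\equiv U/P$ modulo $\lambda^{PV}-1$, the ideal $\p$ does not divide $\lambda^{PV}-1$. So the order divides $UV$ but not $PV$, and the assertion follows. In particular $N\p\equiv1\pmod P$.

Take $V$ to be the absolute value of the norm of $J_1$. Every prime ideal dividing $J_1$ has norm greater than $P\geq q^{\nu^2}$, so $V$ is admissible. Put $N=UV$ and $N'=PV$. The element $J_1$ divides both $V$ and $\lambda^U-1$. By~\eqref{geom}, $J_1^2$ divides $\lambda^N-1$, which is~\eqref{D1}.

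Modulo each prime divisor of $J_V$ the polynomial $\Phi_E$ has a simple root. By Hensel's lemma and the Chinese remainder theorem there are integers $r_i$ such that $J_V$ divides $\Phi_E(\sum_i\omega_ir_i)$. Put $m_i=Nr_i$. Then $z\in\OO$ and $z\equiv\sum_i\omega_ir_i$ modulo $\lambda^N-1$. So~\eqref{D3} is solvable in $\OO$.

Lastly choose $\kappa$ with $\kappa U/P\equiv1\pmod V$, and put $l_j=U\kappa k_j$. Then~\eqref{D0} holds. Moreover $l_1l_2=l_0l_3$, so~\eqref{D2} follows from~\eqref{geom}. This proves the claim, and with it~(a).\qed

\section{Metabelian groups of Krull dimension at least two}\label{krullsec}

Let $G$ be as in Theorem~\ref{krull}, with $M=G'$ and $Q=G/G'$. Choose a prime ideal $\p\supseteq\mathrm{Ann}(M)$ of $\Z Q$ such that $R=\Z Q/\p$ has dimension exactly two. Let $\psi$ be the quotient map, $F$ the field of fractions of $R$, and $\Gamma=\psi(Q)\leq F^\times$. Since $M$ is finitely generated, $M\otimes_{\Z Q}F\neq0$. So there are a homomorphism $\varphi:M\to F$ and an element $e$ with $\varphi(e)=1$. The image of $\varphi$ lies in $S=R[1/s]$ for some non-zero $s\in R$. This is a system of scalars.

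The field $F$ has either transcendence degree two over some $\F_p$, or transcendence degree one over $\Q$. In the second case $F$ is the function field of a smooth projective geometrically irreducible curve $X$ over a number field $k\subset\overline{\Q}$. We then write $Z_0$ for the finite set of points of $X(\overline{\Q})$ at which some element of $S$ has a pole.

\subsection{Product relations}

\begin{defn}
Let $\xi:Q\to\Z$ be a homomorphism and let $\xi(x)=1$. A product relation for $(\xi,x)$ is a Diophantine relation $\mu\subseteq Q^3$ that contains $(x^a,x^b,x^{ab})$ for all $a,b\in\Z$, and whose members $(\alpha,\beta,\gamma)$ all satisfy $\xi(\alpha)\xi(\beta)=\xi(\gamma)$.
\end{defn}

\begin{lem}\label{h10}
If a product relation exists, then $\D(G)$ is undecidable.
\end{lem}

\begin{proof}
A polynomial equation over $\Z$ can be rewritten as a system of equations of the forms $a=1$, $a+b=c$ and $ab=c$. Replace these by $\alpha=x$, $\alpha\beta=\gamma$ and $\mu(\alpha,\beta,\gamma)$. The maps $a\mapsto x^a$ and $\xi$ carry solutions of each system to solutions of the other. Now apply~\cite{Mat}.
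\end{proof}

\subsection{Divisibility and proportionality}

\begin{prop}\label{prop}
Suppose that $\Gamma$ has rank at least two. There are an epimorphism $\theta=(\xi,\eta):\Gamma\to\Z^2$ and an integer $N\geq1$ with the following property. If $\xi(\gamma)=1$ and $\gamma^N-1$ divides $\delta^N-1$ in $S$, where $\gamma,\delta\in\Gamma$, then $\theta(\gamma)$ and $\theta(\delta)$ are linearly dependent.
\end{prop}

\begin{proof}
\emph{Characteristic zero.} The group $\Gamma/(\Gamma\cap k)$ is non-trivial and torsion-free. So there is an epimorphism $\xi:\Gamma\to\Z$ vanishing on $\Gamma\cap k$. Complete it to an epimorphism $\theta$ onto $\Z^2$.

A basis $\gamma_1,\ldots,\gamma_r$ of $\Gamma$ modulo torsion defines a non-constant morphism $X\setminus Z_0\to\mathbb{G}_m^r$. Its fibres are finite, and its image lies in no proper algebraic subgroup. Let $Z_1$ be the set of points outside $Z_0$ at which some two multiplicatively independent elements of $\Gamma$ both take roots of unity as values. Each point of $Z_1$ maps into an algebraic subgroup of codimension two. By Fact~\ref{maurin}, $Z_1$ is finite. Choose $N>|Z_0\cup Z_1|$.

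If $\xi(\gamma)=1$, then $\gamma$ is non-constant, so it takes every $N$-th root of unity as a value on $X$. Hence $\gamma^N=1$ at some point outside $Z_0\cup Z_1$. The divisibility gives $\delta^N=1$ at the same point. Thus $\gamma$ and $\delta$ are multiplicatively dependent, and the conclusion follows.

\emph{Characteristic $p$.} Choose algebraically independent $u_1,u_2\in\Gamma$. Extend the lexicographic valuation of $\F_p(u_1,u_2)$ to a valuation $v$ of $F$, so that $v(\Gamma)$ has rank two. Apply Fact~\ref{resolution} to $s$ and a finite generating set of $\Gamma$. Let $T$ be the local ring of the resulting surface at the centre of $v$. Then $s$ and all elements of $\Gamma$ are units of $T$ times Laurent monomials in the local equations of the components of the divisor through this point. There are at most two such components. Since $v(\Gamma)$ has rank two, there are exactly two, and their equations $z_1,z_2$ form a regular system of parameters of $T$.

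It follows that $S\subseteq T[1/z_1z_2]$. The exponents of $z_1$ and $z_2$ give a homomorphism $\pi:\Gamma\to\Z^2$ whose image $\Lambda$ has rank two. Let $C$ be the open quadrant $\{(a,-b):a,b>0\}$. It contains a basis $f,f'$ of $\Lambda$: take a primitive vector $f$ of $\Lambda$ in $C$, complete it to a basis, and add a large multiple of $f$ to the second vector. Define $\theta$ by
$$\pi(\gamma)=\xi(\gamma)f+\eta(\gamma)(f+f'),$$
and take $N=1$.

If $\xi(\gamma)=1$, then $\pi(\gamma)=(1+\eta(\gamma))f+\eta(\gamma)f'$ lies in $C$ or in $-C$. So $\gamma$ or $\gamma^{-1}$ equals $wz_1^az_2^{-b}$ with $w\in T^\times$ and $a,b>0$. Let $\q$ be a prime of height one in $T$ containing $wz_1^a-z_2^b$. If $\q$ contained one of the $z_i$ it would contain both, so it contains neither. Hence $S$ maps to the field of fractions of $T/\q$. There $\gamma$ maps to $1$, and by the divisibility so does $\delta$. Let $v'$ be a discrete valuation of this field dominating the one-dimensional local domain $T/\q$. Then $\pi(\gamma)$ and $\pi(\delta)$ are both orthogonal to the non-zero vector $(v'(z_1),v'(z_2))$. So they are linearly dependent, and so are $\theta(\gamma)$ and $\theta(\delta)$.
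\end{proof}

\noindent\emph{Proof of Theorem~\ref{krull}.}
By Lemma~\ref{h10} it is enough to construct a product relation.

Suppose that $\Gamma$ has rank at least two. Regard the map $\theta$ of Proposition~\ref{prop} as defined on $Q$, and choose $x,y\in Q$ with $\theta(x)=(1,0)$ and $\theta(y)=(0,1)$. Write $\gamma\preceq\delta$ for the Diophantine relation obtained by imposing that $\psi(\gamma)^N-1$ divides $\psi(\delta)^N-1$. It holds whenever $\delta\in\langle\gamma\rangle$. If $\xi(\gamma)=1$, it implies $\eta(\delta)=\eta(\gamma)\xi(\delta)$.

Let $W(\beta,\beta')$ be the conjunction of
$$x\preceq\beta,\qquad xy\preceq\beta\beta',\qquad xy^2\preceq\beta\beta'^2.$$
It holds for every pair $(x^b,y^b)$. Conversely, suppose that it holds. The first relation gives $\theta(\beta)=(b,0)$ for some $b$. Writing $\theta(\beta')=(i,j)$, the other two give $j=b+i$ and $2j=2(b+2i)$. Hence $\theta(\beta')=(0,b)$.

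Now let $\mu(\alpha,\beta,\gamma)$ say that there are $\beta',\gamma'$ with
$$x\preceq\alpha,\qquad W(\beta,\beta'),\qquad W(\gamma,\gamma'),\qquad x\beta'\preceq\alpha\gamma'.$$
It holds for $(x^a,x^b,x^{ab})$, because $x^ay^{ab}=(xy^b)^a$. If it holds, then $\theta(x\beta')=(1,\xi(\beta))$ and $\theta(\alpha\gamma')=(\xi(\alpha),\xi(\gamma))$. The last relation then gives $\xi(\gamma)=\xi(\alpha)\xi(\beta)$. So $\mu$ is a product relation.

Otherwise $\Gamma$ has rank one and $F$ has characteristic zero, since $\Gamma$ generates $F$. Let $\xi:Q\to\Z$ be the map onto $\Gamma$ modulo torsion, and let $\xi(x)=1$. Choose a multiple $N>|Z_0|$ of the order of the torsion subgroup of $\Gamma$, and put $Y=\psi(x)^N$. Then $\psi(\alpha)^N=Y^{\xi(\alpha)}$ for all $\alpha\in Q$. So we may define $\mu$ by imposing
$$(Y^{\xi(\alpha)}-1)(Y^{\xi(\beta)}-1)\equiv(Y-1)(Y^{\xi(\gamma)}-1)\pmod{(Y-1)^3}.$$
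By~\eqref{geom} this says that $Y-1$ divides the integer $\xi(\alpha)\xi(\beta)-\xi(\gamma)$. The function $\psi(x)$ is non-constant and $N>|Z_0|$, so $Y-1$ vanishes at a point outside $Z_0$. Hence the only integer that it divides in $S$ is $0$, and $\mu$ is again a product relation.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{krullcor}.}
In (a), $B$ maps onto some $\Z/p\Z$. So $G'$ maps onto the augmentation ideal of $\F_p[\Z^n]$, a faithful module over a ring of dimension $n\geq2$. In (b), the finitely generated $\Q Q$-module $G'\otimes\Q$ is infinite-dimensional over $\Q$. So $\Z Q/\mathrm{Ann}(G')$ has a quotient domain of characteristic zero and positive transcendence degree, which has dimension at least two.\qed

\section{An example}\label{example}

Consider the matrices
$$B=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad A=\begin{pmatrix}B&B\\0&B\end{pmatrix}.$$
No eigenvalue of $A$ is a root of unity. So every nilpotent subgroup of $G_A=\Z^4\rtimes_A\Z$ is cyclic or lies in $\Z^4$. Moreover $\det(A-I)=1$, so every nilpotent quotient of $G_A$ is cyclic. Neither the subgroup criterion nor the quotient criterion of~\cite{GMO} applies. Nevertheless $\D(G_A)$ is undecidable by Theorem~\ref{jordan}.

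The quotient $G_B$ of $G_A$ is a lattice in Sol. The matrix $B$ has the eigenvalue $\lambda=\phi^2$, where $\phi$ is the golden ratio. Since $\lambda-1=\phi$ is a unit, we may take $q=2$ in Theorem~\ref{dichotomy}. For even $k$ we have $\lambda^k-1=\sqrt5\,\phi^kF_k$, where $F_k$ is the $k$-th Fibonacci number. So if $\D(G_B)$ is decidable, then for every power $E>1$ of $2$ there are infinitely many primes $\ell$ with the following property: every prime $p$ that divides $F_{E\ell}$ but not $5F_E$ satisfies $p^2\equiv1\pmod E$. Refuting this statement for a single value of $E$ would prove that $\D(G_B)$ is undecidable.

\end{document}
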